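\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bez}{\beta_0(\xi)}
\newcommand{\beu}{\beta_1(\xi)}
\newcommand{\beeps}{\beta_\eps(\xi)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\plan}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Step}{Step}

\title{A Short Proof of Fischler's Theorem\\ on Palindromic Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:}
The exponent $\bez$ measures the gaps between exceptionally good simultaneous rational approximations to $\xi$ and $\xi^2$. Fischler proved that its values in $(1,2)$ are those of a quantity $\delta(w)$ which measures the gaps between the palindromic prefixes of an infinite word $w$. We give a short, self-contained proof of this theorem. It uses neither minimal points nor the classification of words with many palindromic prefixes. The tools are an inequality for the intersection of two planes, Roy's bracket, and the concavity of $\log(2-e^{-s})$.

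\section{Introduction}

In all that follows, $\xi$ is a real number which is neither rational nor quadratic. For $x=(x_0,x_1,x_2)$ we put
$$L(x)=\max(|x_0\xi-x_1|,\,|x_0\xi^2-x_2|).$$
Given $0<\eps\le1$, let $\beeps\in[0,+\infty]$ be the infimum of those $\beta>0$ for which the system
\begin{equation}\label{eqdef}
1\le|x_0|\le B,\qquad L(x)\le\min\bigl(B^{-1/\beta},\,|x_0|^{\eps-1}\bigr)
\end{equation}
has a solution $x\in\Z^3$ whenever $B$ is large enough, and let $\bez=\sup_{\eps}\beeps$. These exponents are due to Fischler \cite{Fcras,F}. The case $\eps=1$ is classical:
\begin{itemize}
\item Davenport and Schmidt \cite{DS} showed that $\beu$ always lies between the golden ratio $\gamma$ and $2$.
\item Roy \cite{Rcras} attained the value $\gamma$ by means of the palindromic prefixes of the Fibonacci word. He later proved that the values of $\beu$ are dense in $[\gamma,2]$ \cite{Rtwo}.
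\item Bugeaud and Laurent \cite{BL} computed $\beu$ when the partial quotients of $\xi$ form a characteristic Sturmian word.
\end{itemize}

Let $w=w_1w_2\ldots$ be an infinite word on an arbitrary alphabet, and let $n_1<n_2<\cdots$ be the lengths of its non-empty palindromic prefixes. Put
$$\delta(w)=\limsup_{i\to\infty}\frac{n_{i+1}}{n_i},$$
with $\delta(w)=+\infty$ if there are only finitely many such prefixes. Our purpose is to give a simple proof of the main result of \cite{F}.

\begin{Th}[Fischler]\label{thmain}
A number in $(1,2)$ is equal to $\bez$ for some irrational non-quadratic real $\xi$ if, and only if, it is equal to $\delta(w)$ for some infinite word $w$.
\end{Th}

We know of no proof other than the original one; the later work of Po\"els on $\beta_0$ \cite{Pnew,Pgen} quotes the results of \cite{F}. We keep Fischler's plan, which is to show that approximations and palindromes obey the same recurrence. Each of the three long parts of his proof is replaced with a short argument.
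\begin{itemize}
\item In \cite[\S\S3--4]{F}, the exceptionally good approximations are found inside the sequence of minimal points, through estimates that involve $\beu$. We work with the exceptionally good approximations alone. One inequality (Lemma \ref{lemplanes}) confines them to planes and keeps them apart, and a division with remainder then lists them all.
\item To know that a word has no unexpected palindromic prefix, \cite{F} relies on the theory of reduced functions developed in the companion paper \cite{Fwords}. We send letters to symmetric matrices instead, so that an unexpected palindrome would give an unexpected approximation (\S\ref{subsecmain}).
\item The comparison between the growth of approximations and that of palindromes \cite[\S5.1]{F} becomes a concavity argument once logarithms are taken (Lemma \ref{lemgrowth}).
\end{itemize}
Only textbook facts on continued fractions are used without proof. Borrowed ideas are credited where they occur. We also recover the two other statements proved for this purpose in \cite{F}: the value of $\beta_0$ at the continued fraction defined by $w$ (Theorem \ref{thword}), and the equality $\beeps=\bez$ for small $\eps$ (Proposition \ref{propeps}).

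\bigskip

Here is our notation. The norm $\nm{\cdot}$ of a vector or a matrix is the maximum of the absolute values of its entries. The constants implied by $\ll$, $\gg$ and $\asymp$ may depend on $\xi$ and on other fixed data. We write $\plan{x,y}$ for the plane spanned by $x$ and $y$, and $x\wedge y$ for their cross product. A finite word $b$ has length $|b|$ and mirror image $\tilde b$. The statements of \cite{F} and \cite{Fwords} are numbered as in the arXiv versions.

\bigskip

The text is organized as follows. Section \ref{secsharp} introduces sharp sets of approximations and contains the estimates we need. In Section \ref{seclargest} we show that there is a largest sharp set when $\bez<2$. Theorem \ref{thmain} is deduced in Section \ref{secwords}. Section \ref{secopen}, which is not needed for it, contains a complement and some questions.

\section{Sharp Sets and Roy's Bracket}\label{secsharp}

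In this Section we express $\bez$ in terms of sets of approximations, and prove the two lemmas through which these sets will be studied.

\subsection{Points and Classical Estimates}

Following Roy \cite{Rplms}, we view $x=(x_0,x_1,x_2)$ as the symmetric matrix $\mat{x_0}{x_1}{x_1}{x_2}$. By a {\em point} we mean a primitive element of $\Z^3$ with non-zero determinant, taken up to sign. Distinct points are therefore linearly independent. The {\em height} of a point $x$ is $h(x)=\log\nm x$. An invertible symmetric rational matrix $M$ is proportional to a unique point, denoted by $[M]$.

Let $\Xi=(1,\xi,\xi^2)$ and write $x=x_0\Xi+x'$, so that $\nm{x'}=L(x)$. The adjugate $y^*$ of a $2\times 2$ matrix $y$ is linear in $y$, and $\Xi\,\Xi^*=\Xi^*\Xi=0$. Hence
$$x\wedge y=y_0\,x'\wedge\Xi+x\wedge y',\qquad
xy^*=y_0\,x'\Xi^*+xy'^*,\qquad
xy^*z=y_0\,x'\Xi^*z'+xy'^*z.$$
This gives the following estimates, which go back to \cite{DS} and \cite{Rplms}:
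\begin{align}
\nm{x\wedge y},\ \nm{xy^*}&\ll\nm xL(y)+L(x)\nm y,\label{eqtwo}\\
\nm{xy^*z}&\ll\nm xL(y)\nm z+L(x)\nm yL(z).\label{eqthree}
\end{align}
Taking $y=x$ in \eqref{eqtwo}, we see that every point satisfies
\begin{equation}\label{eqdet}
1\le|\det x|\ll\nm xL(x).
\end{equation}
Finally, if $\theta$ is the column vector with entries $\xi$ and $-1$, then $x\theta$ has entries $x_0\xi-x_1$ and $x_1\xi-x_2$, so that
\begin{equation}\label{eqtheta}
L(x)\asymp\nm{x\theta}.
\end{equation}

\subsection{Sharp Sets and the Exponent $\beta_0$}

\begin{Def}
A set $F$ of points is {\em sharp} if, for each $\eps>0$, all but finitely many $x\in F$ satisfy $L(x)\le\nm x^{\eps-1}$.
\end{Def}

A finite union of sharp sets is sharp. If $F$ is sharp then, by \eqref{eqdet},
\begin{equation}\label{eqsharp}
\log L(x)=-h(x)+o(T)\quad\mbox{as $T\to\infty$, uniformly for $x\in F$ with $h(x)\le T$.}
\end{equation}

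An infinite set $E=\{v_1,v_2,\ldots\}$ of points will always be listed by non-decreasing height. We then write
$$u_i=h(v_i)\qquad\mbox{and}\qquad\rho(E)=\limsup_{i\to\infty}\frac{u_{i+1}}{u_i}.$$
Clearly $\rho(E')\le\rho(E)$ if $E\setminus E'$ is finite.

\begin{Lem}\label{lembeta}
Every infinite sharp set $E$ satisfies $\bez\le\rho(E)$. If $\bez<2$, equality holds for some $E$.
\end{Lem}

\begin{proof}
Let $0<\eps<1$ and $\beta>\rho(E)$. For $B$ large, choose $i$ such that $\nm{v_i}\le B<\nm{v_{i+1}}$. Then $L(v_i)=\nm{v_i}^{-1+o(1)}$ is less than both $\nm{v_{i+1}}^{-1/\beta}$ and $\nm{v_i}^{\eps-1}$. In particular $L(v_i)<1$, so the first coordinate of $v_i$ is non-zero, and $v_i$ solves \eqref{eqdef}. This proves the inequality.

Now let $\beta=\bez<2$. If $\eta_B>0$ tends to $0$ slowly enough, then for each large integer $B$ the system \eqref{eqdef}, with $(\beta+\eta_B,\eta_B)$ in place of $(\beta,\eps)$, has a solution $x^{(B)}$. We may take it primitive. We have $L(x^{(B)})=o(B^{-1/2})$, hence $\nm{x^{(B)}}\asymp|x^{(B)}_0|\to\infty$.

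We check that $\det x^{(B)}\ne0$ for $B$ large, by the argument of \cite[Lemma 2]{DS}. Otherwise $x^{(B)}=\pm(q^2,pq,p^2)$ for some integers $p$ and $q$, with $q>0$ large, and $q|q\xi-p|\le L(x^{(B)})=o(1/q)$. The vector $y=x^{(q^2-1)}$ satisfies $|y_0|<q^2$ and $L(y)=o(1/q)$. So the integers $py_0-qy_1$ and $py_1-qy_2$ are
$$O\bigl(|y_0|\,|q\xi-p|+qL(y)\bigr)=o(1),$$
and they vanish. This forces $y=\pm x^{(B)}$, contrary to $|y_0|<q^2$.

The $x^{(B)}$, for $B$ large, thus form an infinite sharp set $E=\{v_1,v_2,\ldots\}$. Since $\nm{x^{(B)}}\ll B$, for $i$ large we can choose $B\asymp\nm{v_{i+1}}$ such that $\nm{x^{(B)}}<\nm{v_{i+1}}$. By \eqref{eqdet} we get $\nm{v_i}\ge\nm{x^{(B)}}\gg B^{1/(\beta+\eta_B)}$, hence $\rho(E)\le\beta$.
\end{proof}

\subsection{Two Lemmas on Heights}

In both lemmas $F$ is a fixed sharp set. The given points belong to $F$ and have height at most $T$, and $o(T)$ is uniform with respect to them.

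The first lemma is a case of Schmidt's bound for the height of an intersection of subspaces \cite{Sheights}. If heights are thought of as lengths of palindromes, and their differences as periods, it plays the part of the periodicity lemma of Fine and Wilf \cite{FW}.

\begin{Lem}\label{lemplanes}
If a point $z$ lies on two distinct planes $\plan{x,y}$ and $\plan{\hat x,\hat y}$, then
$$h(z)\le|h(x)-h(y)|+|h(\hat x)-h(\hat y)|+o(T).$$
\end{Lem}

\begin{proof}
Since $z$ is primitive, $(x\wedge y)\wedge(\hat x\wedge\hat y)$ is a non-zero integer multiple of $z$. By \eqref{eqtwo} and \eqref{eqsharp} we have $\log\nm{x\wedge y}\le|h(x)-h(y)|+o(T)$, and likewise for $\hat x\wedge\hat y$.
\end{proof}

The second lemma concerns the product $xy^{-1}z$, which is Roy's bracket up to a scalar factor (compare \cite[Lemma 3.1]{Rplms} and \cite[\S2.3]{F}).

\begin{Lem}\label{lembracket}
Assume that $xy^{-1}z$ is symmetric, that $h(x)\le h(y)$, and that the number $t=h(x)-h(y)+h(z)$ is non-negative. Then $v=[xy^{-1}z]$ satisfies
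$$h(v)=t+o(T)\qquad\mbox{and}\qquad\log L(v)=-t+o(T).$$
Consequently, for any fixed $\eta>0$, the points $v$ obtained from the triples such that $t\ge\eta\max(h(y),h(z))$ form a sharp set.
\end{Lem}

\begin{proof}
The matrix $M=xy^*z$ is a non-zero integer multiple of $v$. By \eqref{eqthree} we have $\nm v\le\nm M\le e^{t+o(T)}$. By \eqref{eqtheta} and \eqref{eqtwo} we have $L(v)\ll\nm{M\theta}\ll\nm{xy^*}L(z)\le e^{-t+o(T)}$. In view of \eqref{eqdet}, both bounds are equalities.
\end{proof}

\section{The Largest Sharp Set}\label{seclargest}

This Section contains the diophantine part of the proof. The same statement will serve for both implications in Theorem \ref{thmain}.

\subsection{Statement of the Result}

\begin{Th}\label{thlargest}
Let $E=\{v_1,v_2,\ldots\}$ be an infinite sharp set with $\rho(E)<2$. There is a sharp set $S\supset E$ with the following properties.
\begin{enumerate}
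\item[(a)] For every sharp set $F$, the set $F\setminus S$ is finite. Moreover $\rho(S)=\bez$.
\item[(b)] The ratios of the heights of consecutive points of $S$ have lower limit greater than $1$.
\item[(c)] Each point of $S\setminus E$ can be written $[g^jv_i]$, where $g=v_{i+1}v_i^{-1}$ and $0\le j\le s$ for some integer $s$ such that $[g^sv_i]\in E$.
\end{enumerate}
\end{Th}

\subsection{Proof of Theorem \ref{thlargest}}\label{subsecproof}

Fix $c>0$ such that $u_{j+1}\le(2-2c)u_j$ for all large $j$. As in \cite{DS}, we single out the indices $i$ such that $v_{i-1}$, $v_i$, $v_{i+1}$ are linearly independent; we call them {\em corners}. There are infinitely many corners. Otherwise one rational plane would contain $v_j$ for all large $j$, hence also their limit direction $\Xi$, and $\xi$ would be rational or quadratic.

Let $i<m$ be consecutive corners. The plane $\Pi=\plan{v_i,v_{i+1}}$ contains $v_i,\ldots,v_m$, but neither $v_{i-1}$ nor $v_{m+1}$. Put
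$$d=u_{i+1}-u_i\qquad\mbox{and}\qquad g=v_{i+1}v_i^{-1}.$$
By the Cayley--Hamilton theorem, $\Pi=\plan{v_i,gv_i}$ is stable under left multiplication by $g$ and by $g^{-1}$.

In Steps 1 to 3, $F$ is any sharp set containing $E$, and $i$ is large in terms of $F$.

\begin{Step}
Every $y\in F$ with $u_i\le h(y)\le u_m$ lies in $\Pi$.
\end{Step}

Choose $j$ with $i\le j<m$ and $u_j\le h(y)\le u_{j+1}$. If $y\notin\Pi$, the planes $\plan{v_j,y}$ and $\plan{y,v_{j+1}}$ are distinct. Lemma \ref{lemplanes} then gives the contradiction
$$u_j\le h(y)\le u_{j+1}-u_j+o(u_j)\le(1-2c+o(1))u_j.$$

\begin{Step}
We have $cu_m\le d\le(1-2c)u_i$. Moreover, distinct points $x,y\in F\cap\Pi$ of height at most $2u_m$ satisfy $|h(x)-h(y)|\ge u_i/2$.
\end{Step}

The plane $\plan{x,y}=\Pi$ meets $\plan{v_m,v_{m+1}}$ along $v_m$, and $\plan{v_{i-1},v_i}$ along $v_i$. Lemma \ref{lemplanes} gives, respectively,
\begin{align}
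|h(x)-h(y)|&\ge2u_m-u_{m+1}-o(u_m),\label{eqtop}\\
|h(x)-h(y)|&\ge u_{i-1}-o(u_m).\label{eqbottom}
\end{align}
Applied to $v_i$ and $v_{i+1}$, \eqref{eqtop} yields $d\ge cu_m$; and $d\le(1-2c)u_i$ by the choice of $c$. In particular $u_m\le u_i/c$, so $o(u_m)$ and $o(u_i)$ have the same meaning. Since $u_{i-1}\ge u_i/(2-2c)$, the last assertion follows from \eqref{eqbottom}.

\begin{Step}
Let $y\in F$ with $u_i\le h(y)\le u_m$, and let $s(y)=\bigl\lfloor\frac{h(y)-u_i}{d}+\frac12\bigr\rfloor$. Then $y=[g^{s(y)}v_i]$. Moreover the points $y_j=[g^{-j}y]$, for $0\le j\le s(y)$ and all such $i$ and $y$, form a sharp set.
\end{Step}

This descent by repeated brackets is adapted from \cite[\S4.2, Steps 3 and 4]{F}. By Step 1, the matrices $g^{-j}y$ lie in $\Pi$, so they are symmetric. By Step 2 we have $0\le s(y)\le1/c$. We claim that, for each fixed $j$, the points $y_j$ with $s(y)\ge j$ form a sharp set, and that
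\begin{equation}\label{eqdescent}
h(y_j)=h(y)-jd+o(u_i).
\end{equation}
This is clear for $j=0$. To pass from $j$ to $j+1\le s(y)$, we adjoin the points $y_j$ to $F$ and apply Lemma \ref{lembracket} to $y_{j+1}=[v_iv_{i+1}^{-1}y_j]$. The three heights involved are at most $2u_i/c$, and
$$t=h(y_j)-d\ge u_i-d/2-o(u_i)\ge u_i/2,$$
so the claim follows. As $j$ is bounded, $F$ and all the $y_j$ together form a sharp set $F'$.

For $j=s(y)$, \eqref{eqdescent} gives $|h(y_j)-u_i|\le d/2+o(u_i)<u_i/2$. Step 2, applied to $F'$, shows that $y_j=v_i$. This means that $y=[g^{s(y)}v_i]$.

\begin{Step}
Conclusion.
\end{Step}

Apply Step 3 with $F=E$ and $y=v_m$. It shows that $v_m=[g^{s(v_m)}v_i]$, and that the points $[g^jv_i]$ with $0\le j\le s(v_m)$, taken over all large corners $i$, form a sharp set. Let $S$ be the union of this set and $E$. Then (c) holds.

Let $F$ be a sharp set; we may assume that it contains $E$. In Step 3 we have $s(y)\le s(v_m)$, so every $y\in F$ of large height belongs to $S$. By Lemma \ref{lembeta} we have $\bez\le\rho(S)<2$, and we can choose a sharp set $F$ with $\rho(F)=\bez$. As $F\setminus S$ is finite, $\rho(S)\le\bez$. This proves (a).

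Two consecutive points of $S$ have their heights in a common interval $[u_i,u_m]$, if these heights are large. By Steps 1 and 2 with $F=S$, they differ by at least $u_i/2\ge cu_m/2$. This proves (b).\qed

\subsection{The Recurrence Relation}

\begin{Cor}\label{correc}
Assume that $\bez<2$. There is a sharp set $S=\{v_1,v_2,\ldots\}$ whose heights $u_i$ satisfy
\begin{equation}\label{eqratios}
1<\liminf_{i\to\infty}\frac{u_{i+1}}{u_i}\le\limsup_{i\to\infty}\frac{u_{i+1}}{u_i}=\bez,
\end{equation}
and such that for every large $i$ there is an index $\psi(i)<i$ with the following properties.
\begin{enumerate}
\item[(i)] We have $v_{\psi(i)}=[v_iv_{i+1}^{-1}v_i]$ and $u_{i+1}=2u_i-u_{\psi(i)}+o(u_i)$.
\item[(ii)] For $\psi(i)<k<i$, the matrix $v_{i+1}v_i^{-1}v_k$ is not symmetric.
\end{enumerate}
\end{Cor}

\begin{proof}
Lemma \ref{lembeta} and Theorem \ref{thlargest} provide $S$ and \eqref{eqratios}. We have $2u_i-u_{i+1}\gg u_i$. By Lemma \ref{lembracket}, the points $[v_iv_{i+1}^{-1}v_i]$ therefore form a sharp set, and have heights $2u_i-u_{i+1}+o(u_i)$. For $i$ large they belong to $S$ by Theorem \ref{thlargest} (a), and their height is less than $u_i$ by \eqref{eqratios}. This proves (i), and shows that $u_{\psi(i)}\gg u_i$.

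Suppose that (ii) fails for infinitely many $i$. By Lemma \ref{lembracket}, the corresponding points $[v_kv_i^{-1}v_{i+1}]$ form a sharp set, and have heights
$$u_{i+1}-(u_i-u_k)+o(u_i)=u_i+(u_k-u_{\psi(i)})+o(u_i).$$
By \eqref{eqratios}, both $u_i-u_k$ and $u_k-u_{\psi(i)}$ are $\gg u_{\psi(i)}\gg u_i$. So these heights lie strictly between $u_i$ and $u_{i+1}$ for $i$ large, and the points are not in $S$. This contradicts Theorem \ref{thlargest} (a).
\end{proof}

\section{From Words to Numbers and Back}\label{secwords}

We first show that a recurrence like the one in Corollary \ref{correc} determines the asymptotic behaviour of $u_{i+1}/u_i$. Then we associate a number with a word (\S\ref{subsecmethod}), and a word with a number (\S\ref{subsecmain}).

\subsection{Asymptotic Comparison of Two Sequences}

The next lemma replaces \cite[Lemmas 5.2 and 5.3]{F} and \cite[Proposition 6.2]{Fwords}. Its proof adapts the usual uniqueness argument for monotone concave maps (see \cite{K}).

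\begin{Lem}\label{lemgrowth}
Let $(u_i)$ and $(n_i)$ be real sequences, positive and strictly increasing for $i$ large, with $1<\liminf u_{i+1}/u_i\le\limsup u_{i+1}/u_i<2$. Assume that for every large $i$ there is $\psi(i)<i$ such that
$$u_{i+1}=2u_i-u_{\psi(i)}+o(u_i)\qquad\mbox{and}\qquad n_{i+1}=2n_i-n_{\psi(i)}.$$
Then $\limsup n_{i+1}/n_i=\limsup u_{i+1}/u_i$.
\end{Lem}

\begin{proof}
It suffices to prove that the positive numbers $r_i=\log(n_{i+1}/n_i)/\log(u_{i+1}/u_i)$ tend to $1$. For $i$ large, the hypotheses confine $s_i=\log(u_i/u_{\psi(i)})$ to a compact interval $I\subset(0,+\infty)$; in particular $\psi(i)\to\infty$. We have $\log(n_i/n_{\psi(i)})=\lambda_is_i$, where $\lambda_i$ is a weighted mean of $r_{\psi(i)},\ldots,r_{i-1}$. With $f(s)=\log(2-e^{-s})$, the two recurrences give
$$r_i=(1+o(1))\,\frac{f(\lambda_is_i)}{f(s_i)}.$$
The function $f$ is increasing and strictly concave, with $f(0)=0$. Hence the quotient $Q(\lambda,s)=f(\lambda s)/(\lambda f(s))$ is strictly decreasing in $\lambda>0$, and $Q(1,s)=1$.

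Fix $a\in(0,1)$, and $\kappa$ such that $1<\kappa<\min_{s\in I}Q(a,s)$. For $\mu=\min(\lambda_i,a)$ we have $f(\lambda_is_i)/f(s_i)\ge\mu\,Q(\mu,s_i)\ge\mu\,Q(a,s_i)$. Therefore
$$r_i\ge\kappa\min(a,r_{\psi(i)},\ldots,r_{i-1})\quad\mbox{for $i$ large.}$$
By induction, $r_i$ is bounded away from $0$. So $\ell=\liminf r_i$ is positive and satisfies $\ell\ge\kappa\min(a,\ell)$, which forces $\ell>a$.

In the same way, for $a>1$ and $\max_{s\in I}Q(a,s)<\kappa<1$, we get $r_i\le\kappa\max(a,r_{\psi(i)},\ldots,r_{i-1})$ for $i$ large. So $(r_i)$ is bounded and $\limsup r_i<a$. Letting $a$ tend to $1$ from both sides, we obtain $r_i\to1$.
\end{proof}

\subsection{The Palindromic Prefix Method}\label{subsecmethod}

A palindrome is a prefix of another palindrome if, and only if, it is a suffix of it. We need just one more standard fact about words (compare \cite[\S5.1]{Fwords}).

\begin{Lem}\label{lemshift}
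Let $\pi$ and $b\pi$ be prefixes of $w$, and let $\tau$ be a palindromic prefix of $w$ with $|b|<|\tau|\le|b\pi|$. Then $\tau=b\sigma$, where $\sigma$ is a palindromic prefix of $w$.
\end{Lem}

\begin{proof}
We have $\tau=b\sigma$, where $\sigma$ is a prefix of $\pi$, hence of $w$, hence of $\tau$. Being both a prefix and a suffix of the palindrome $\tau$, it is a palindrome.
\end{proof}

The following construction is Roy's \cite{Rcras}, and the statement is \cite[Theorem 5.4]{F}.

\begin{Th}\label{thword}
Let $w$ be a word which is not ultimately periodic, with $\delta(w)<2$. Then only finitely many letters occur in $w$. If they are identified with distinct positive integers, the number $\xi=[0;w_1,w_2,\ldots]$ is irrational and non-quadratic, and $\bez=\delta(w)$.
\end{Th}

\begin{proof}
Let $\pi_i$ be the palindromic prefix of length $n_i$, and write $\pi_{i+1}=b_i\pi_i$. For $i$ large we have $|b_i|<n_i$, so Lemma \ref{lemshift} with $\tau=\pi=\pi_i$ gives an index $\psi(i)<i$ such that
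\begin{equation}\label{eqwords}
\pi_i=b_i\pi_{\psi(i)},\qquad\pi_{i+1}=b_i\pi_i,\qquad n_{i+1}=2n_i-n_{\psi(i)}.
\end{equation}
In particular every letter of $\pi_{i+1}$ occurs in $\pi_i$, which proves the first assertion. The number $\xi$ is irrational, and it is non-quadratic by Lagrange's theorem.

Let $\Phi$ be the morphism from finite words to matrices defined by $\Phi(a)=\mat a110$ for each letter $a$. It turns mirror images into transposes. We recall from \cite[Chapter I]{Sbook} that the convergents $p_n/q_n$ of $\xi$ satisfy
$$\Phi(w_1\ldots w_n)=\begin{bmatrix}q_n&q_{n-1}\\p_n&p_{n-1}\end{bmatrix}
\qquad\mbox{and}\qquad|q_n\xi-p_n|<|q_{n-1}\xi-p_{n-1}|<1/q_n.$$
The morphism $\Phi$ is injective. Indeed a finite continued fraction is determined by its value and the parity of its length, and these are read off from the first column and the determinant. For any finite word $b$, the entries of $\Phi(b)$ are non-negative and the upper left one is the largest. Hence $\nm{\Phi(bb')}\asymp\nm{\Phi(b)}\,\nm{\Phi(b')}$.

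The matrices $v_i=\Phi(\pi_i)$ are symmetric with determinant $\pm1$, and $L(v_i)\ll\nm{v_i}^{-1}$ by \eqref{eqtheta}. So they form a sharp set $E$. By \eqref{eqwords}, their heights satisfy
\begin{equation}\label{eqheights}
u_{i+1}=2u_i-u_{\psi(i)}+O(1).
\end{equation}
The partial quotients being bounded, we have $u_i\asymp n_i$ for $i$ large. From $\delta(w)<2$ we get $n_{\psi(i)}\gg n_i$, hence $u_{\psi(i)}\gg u_i$, hence $\rho(E)<2$.

Let $S$ be the set given by Theorem \ref{thlargest}; we show that $S=E$. We have $v_{i+1}v_i^{-1}=\Phi(b_i)$. By (c), a point of $S\setminus E$ would be a symmetric matrix $\Phi(b_i^j\pi_i)$ with $0\le j\le s$, where $\Phi(b_i^s\pi_i)=\Phi(\pi_m)$ for some $m$. Since $\Phi$ is injective, $b_i^j\pi_i$ is a palindrome and a suffix of $b_i^s\pi_i=\pi_m$. It is therefore a prefix of $\pi_m$, and the point belongs to $E$ after all.

Thus $S=E$. By (b), \eqref{eqwords} and \eqref{eqheights}, Lemma \ref{lemgrowth} applies and gives $\delta(w)=\rho(S)$. By (a), this is $\bez$.
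\end{proof}

\subsection{Proof of Theorem \ref{thmain}}\label{subsecmain}

Let $w$ be such that $1<\delta(w)<2$. Suppose that $w$ is ultimately periodic, with period $p$. For $n=n_i$ large and $1\le k\le(n-p)/2$, we then have $w_{n-p+1-k}=w_{n+1-k}=w_k$. So the prefix of length $n_i-p$ is a palindrome, which gives $\delta(w)=1$, a contradiction. Therefore Theorem \ref{thword} applies, and provides $\xi$ with $\bez=\delta(w)$.

\bigskip

Conversely, let $\xi$ be such that $\bez<2$. Take $(v_i)$ and $\psi$ as in Corollary \ref{correc}, and $r$ such that (i) and (ii) hold for all $i\ge r$. Following the construction of \cite[\S4.1]{Fwords}, we define palindromes $\pi_i$ on $r$ distinct letters $a_1,\ldots,a_r$, each one a proper prefix of the next. We start with
$$\pi_1=a_1\qquad\mbox{and}\qquad\pi_{i+1}=\pi_ia_{i+1}\pi_i\quad(1\le i<r).$$
For $i\ge r$ we write $\pi_i=b_i\pi_{\psi(i)}=\pi_{\psi(i)}\tilde b_i$, and put
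$$\pi_{i+1}=b_i\pi_i=b_i\pi_{\psi(i)}\tilde b_i=\pi_i\tilde b_i.$$
Let $w$ be the limit of the $\pi_i$, and let $n_i=|\pi_i|$. For $i\ge r$ we have $n_{i+1}=2n_i-n_{\psi(i)}$, so Lemma \ref{lemgrowth} and \eqref{eqratios} give $\limsup n_{i+1}/n_i=\bez$. It remains to prove that the $\pi_i$ are the only non-empty palindromic prefixes of $w$.

We use a morphism $\Phi$ from finite words to ${\rm GL}_2(\Q)$; such morphisms serve in \cite{Rtwo} and \cite{Pgen} to construct numbers from Sturmian words. Ours is defined by
$$\Phi(a_1)=v_1\qquad\mbox{and}\qquad\Phi(a_{i+1})=v_i^{-1}v_{i+1}v_i^{-1}\quad(1\le i<r).$$
These matrices are symmetric, so $\Phi$ sends every palindrome to a symmetric matrix. Moreover $[\Phi(\pi_i)]=v_i$ for all $i$. This is immediate for $i\le r$, and it follows by induction for larger $i$ from (i) and the relation $\Phi(\pi_{i+1})=\Phi(\pi_i)\Phi(\pi_{\psi(i)})^{-1}\Phi(\pi_i)$.

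Suppose that $w$ has another non-empty palindromic prefix, and let $\tau$ be the shortest one, with $n_i<|\tau|<n_{i+1}$. If $i<r$, the letter $a_{i+1}$ occurs exactly once in $\tau$, so it is the central letter and $\tau=\pi_{i+1}$, which is absurd. If $i\ge r$, then $|b_i|<n_i$, and Lemma \ref{lemshift} gives $\tau=b_i\sigma$ for a palindromic prefix $\sigma$ with $n_{\psi(i)}<|\sigma|<n_i$. By minimality of $\tau$, we have $\sigma=\pi_k$ with $\psi(i)<k<i$. But then the symmetric matrix
$$\Phi(\tau)=\Phi(\pi_{i+1})\Phi(\pi_i)^{-1}\Phi(\pi_k)$$
is proportional to $v_{i+1}v_i^{-1}v_k$, contrary to (ii). Hence $\delta(w)=\bez$, and Theorem \ref{thmain} is proved.\qed

\section{A Complement and Open Questions}\label{secopen}

The inequalities of \S\ref{subsecproof} hold with room to spare, and this yields \cite[Theorem 1.3]{F}. The explicit range for $\eps$ obtained below is smaller than the one in \cite[Theorem 4.1]{F}.

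\begin{Prop}\label{propeps}
If $\beta=\bez<2$ and $0<\eps<(2-\beta)^2/2$, then $\beeps=\bez$.
\end{Prop}

\begin{proof}
The second part of the proof of Lemma \ref{lembeta}, run with the parameters $(\beeps+\eta_B,\eps)$, gives an infinite set $G$ of points $y$ with $L(y)\ll\nm y^{\eps-1}$, such that $\rho(G)\le\beeps$. Take a sharp set $E$ with $\rho(E)=\beta$, and keep the notation of \S\ref{subsecproof}. It suffices to show that $G\setminus S$ is finite, since then $\beta=\rho(S)\le\rho(G)\le\beeps\le\beta$.

Let $y\in G\setminus S$, with $u_i\le h(y)\le u_m$ and $i$ large. By its proof, Lemma \ref{lemplanes} remains valid for pairs containing $y$ if $\eps h(y)$ is added to the right-hand side for each such pair. If $y\notin\Pi$, the argument of Step 1 gives $1-2\eps\le\beta-1+o(1)$, which is false. So $y\in\Pi$. By \eqref{eqdescent} applied to $v_m$, some $x\in S\cap\Pi$ satisfies $|h(x)-h(y)|\le d/2+o(u_m)$, and the argument for \eqref{eqbottom} gives
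$$u_i/2\le u_{i-1}\le d/2+\eps u_m+o(u_m).$$
On the other hand $u_i-d\ge(2-\beta-o(1))u_i$, and $u_i\ge d\ge(2-\beta-o(1))u_m$ by \eqref{eqtop}. Hence $2\eps\ge(2-\beta)^2-o(1)$, a contradiction.
\end{proof}

Two questions raised in \cite{F} are beyond this method. The first is to describe the values of $\bez$ in $[2,+\infty)$; there the argument already fails in Step 1. The second is whether $\bez<2$ implies $\beu=\bez$. Po\"els \cite{Pgen} has proved this when $\bez<\sqrt3$. The general case requires information on the less precise approximations, which our proof never considers.

\end{document}
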